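\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}

\newtheorem{Lem}{Lemma}[section]
\newtheorem{Thm}[Lem]{Theorem}
\newtheorem{Cor}[Lem]{Corollary}
\theoremstyle{definition}
\newtheorem{Rem}[Lem]{Remark}

\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\relint}{relint}
\DeclareMathOperator{\rec}{rec}
\DeclareMathOperator{\interior}{int}
\DeclareMathOperator{\lin}{lin}
\DeclareMathOperator{\aff}{aff}
\newcommand\R{\mathbb{R}}
\newcommand\PC{\mathcal{PC}}
\newcommand\GL{\mathrm{GL}}
\newcommand\assertion[1]{\par\medskip\noindent\textit{Assertion #1.}}

\title{Dualities and homomorphisms of pseudo-cones\\ in different dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{quote}
\noindent\textbf{Abstract}\quad
For $n\ge3$ and arbitrary $m$, we classify the maps from closed pseudo-cones in $\R^n$ to closed pseudo-cones in $\R^m$ that preserve, or interchange, the two lattice operations. The case $m=n$ is due to Xu, Li and Leng. For $m>n$ the maps involve convex functions, and for $m\ge2n$ they can involve several copies of the pseudo-cone. The method also solves a problem posed by Gruber in 1991 on homomorphisms of convex bodies, for all domains of dimension at least two.
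\end{quote}

\section{Introduction}
Several dualities of convex geometry are determined, up to linear maps, by their effect on inclusions, intersections and convex hulls. Such characterizations are due to Gruber \cite{G91,G92}, B\"or\"oczky and Schneider \cite{BS}, and Artstein-Avidan and V.~Milman \cite{AM}, and for pseudo-cones to Xu, Li and Leng \cite{XLL}. In these results the domain and the target have the same dimension. Gruber \cite{G91} asked, for convex bodies, what happens when the target has larger dimension. We answer this question for pseudo-cones, and on the way for convex bodies and convex cones.

A \emph{closed pseudo-cone} in $\R^n$ is a nonempty closed convex set $K$ that misses the origin $o$ and satisfies $\lambda K\subset K$ for $\lambda\ge1$. Together with $\emptyset$ and $\R^n$, these sets form a lattice $\PC^n$. Here $K\land L=K\cap L$, while $K\lor L$ is the closed convex hull of $K\cup L$ if this hull misses $o$, and is $\R^n$ otherwise. The duality
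\[
K^*=\{u\in\R^n:\langle u,x\rangle\le-1\text{ for all }x\in K\}
\]
is an involution of $\PC^n$ interchanging $\land$ and $\lor$; see \cite{ASW,XLL,S24}.

To state the classification we need one construction. For a nonempty closed convex set $K$, put $a\cdot K=aK$ if $a>0$, and let $0\cdot K$ be the recession cone $\rec K$. Let $k\ge1$ and $r\ge0$. We call a closed pseudo-cone $F\subset\R^k\times\R^r$ \emph{upright} if
\[
F=\{(a,w):w\in D,\ a\in p(w)+\R_+^k\}
\]
for some $D\subset\R^r$ and some $p=(p_1,\dots,p_k)\colon D\to\R_+^k\setminus\{o\}$, where $\R_+=[0,\infty)$. We call $F$ a \emph{profile} if both $F$ and $-F^*$ are upright. For a closed pseudo-cone $K\subset\R^n$, set
\[
\Phi_F(K)=\{(x_1,\dots,x_k,w):w\in D,\ x_i\in p_i(w)\cdot K\text{ for all }i\}\subset\R^{kn+r}.
\]
Further set $\Phi_F(\emptyset)=\emptyset$ and $\Phi_F(\R^n)=\R^{kn+r}$. Two examples are
\[
K\mapsto\bigl\{(x,w)\in\R^n\times\R:x\in\sqrt{1+w^2}\,K\bigr\}
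\quad\text{and}\quad K\mapsto K\times\rec K.
\]

\begin{Thm}\label{T:dual}
Let $n\ge3$ and $m\ge1$. A map $\tau\colon\PC^n\to\PC^m$ satisfies
\[
\tau(K\land L)=\tau(K)\lor\tau(L),\qquad\tau(K\lor L)=\tau(K)\land\tau(L)
\]
for all $K,L\in\PC^n$ exactly when it is constant or has the form $\tau(K)=g\,\Phi_F(K^*)$, where $g\in\GL(m)$ and $F\subset\R^k\times\R^r$ is a profile with $kn+r=m$.
\end{Thm}

Composing with the duality gives an equivalent statement on homomorphisms.

\begin{Thm}\label{T:main}
Let $n\ge3$ and $m\ge1$. A map $\varphi\colon\PC^n\to\PC^m$ satisfies
\[
\varphi(K\land L)=\varphi(K)\land\varphi(L),\qquad\varphi(K\lor L)=\varphi(K)\lor\varphi(L)
\]
for all $K,L\in\PC^n$ exactly when it is constant or has the form $\varphi(K)=g\,\Phi_F(K)$, where $g\in\GL(m)$ and $F\subset\R^k\times\R^r$ is a profile with $kn+r=m$.
\end{Thm}

\begin{Cor}\label{C:low}
Let $n\ge3$. For $m<n$, every homomorphism $\PC^n\to\PC^m$ is constant. For $n\le m<2n$, the non-constant homomorphisms are the maps with $\varphi(\emptyset)=\emptyset$, $\varphi(\R^n)=\R^m$, and otherwise
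\[
\varphi(K)=g\{(x,w):p(w)<\infty,\ x\in p(w)K\}.
\]
Here $g\in\GL(m)$, and $p\colon\R^{m-n}\to(0,\infty]$ is any lower semicontinuous convex function with $o\in\cl\{p<\infty\}$ and $p(\lambda w)\le\lambda p(w)$ for $\lambda\ge1$.
\end{Cor}

Let $\mathcal K^d$ be the lattice of compact convex subsets of $\R^d$, including $\emptyset$. Write $\widehat K=\R_+(K\times\{1\})\subset\R^{d+1}$, with $\widehat\emptyset=\{o\}$, and let $\ell$ be the last coordinate of $\R^{d+1}$. The next theorem answers Gruber's question.

\begin{Thm}\label{T:bodies}
Let $d\ge2$ and $m\ge1$. A map $\varphi\colon\mathcal K^d\to\mathcal K^m$ is a homomorphism exactly when it has the form
\begin{equation}\label{E:bodies}
\widehat{\varphi(K)}=g\Bigl\{(x_1,\dots,x_k,w):x_1,\dots,x_k\in\widehat K,\ w\in Z+\sum_{i=1}^k\ell(x_i)B_i\Bigr\}.
\end{equation}
Here $k,r\ge0$, $k(d+1)+r=m+1$, $g\in\GL(m+1)$, $Z\subset\R^r$ is a closed convex cone, and the $B_i\subset\R^r$ are nonempty closed convex sets with recession cone $Z$.
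\end{Thm}

Remark \ref{R:data} identifies the data for which \eqref{E:bodies} defines compact sets. For the lattice $\mathcal C^n$ of closed convex cones in $\R^n$ the answer is simpler.

\begin{Thm}\label{T:cones}
Let $n\ge3$ and $m\ge1$. The homomorphisms $\mathcal C^n\to\mathcal C^m$ are the maps $C\mapsto g(C^k\times Z)$ with $0\le k\le m/n$, $Z\in\mathcal C^{m-kn}$ and $g\in\GL(m)$.
\end{Thm}

For $m=n$, Theorems \ref{T:dual} and \ref{T:main} are the main results of \cite{XLL}, Theorem \ref{T:cones} is due to Schneider \cite{S08}, and Slomka \cite{Sl} treated other lattices of closed convex sets. Theorem \ref{T:bodies} for $m=d$ is due to Gruber \cite{G91}. The only classification with a larger target that we know of is by Allgaier and Weisshaupt \cite{AW}, who solved Gruber's problem for $m=d+1$ and $d\ge3$. The proofs in \cite{G91,XLL,AW} show that the images of points or rays have very small dimension, and then use the fundamental theorem of affine geometry. For general $m$ these images can have large dimension, and we study their linear hulls and faces instead.

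The results of \cite{XLL} also cover $m=n=2$. We show that Theorem \ref{T:main} is false for $n=2$ and every $m\ge4$, so the hypothesis $n\ge3$ cannot be dropped. We leave the case $n=2$, $m=3$ undecided.

Section \ref{S:pre} fixes notation. Section \ref{S:prof} shows that profiles give homomorphisms. Section \ref{S:hom} contains the classifications and the planar counterexample.

\section{Preliminaries and notation}\label{S:pre}
Vector spaces are real and finite-dimensional, and carry an inner product when needed. We write $\lin$, $\aff$, $\cl$, $\interior$, $\relint$ for linear hull, affine hull, closure, interior and relative interior, and $[K,L]$ for the convex hull of $K\cup L$. A \emph{flat} is an affine subspace. Polytopes are nonempty and segments have distinct endpoints. If a polytope $P$ misses $o$, then $\overline P=[1,\infty)P$; in particular $\overline x=[1,\infty)x$.

A \emph{cone} is always closed and convex. Its \emph{lineality space} is $C\cap(-C)$, it is \emph{pointed} if this space is trivial, and $C^\circ$ is its polar cone. We use the following standard facts; see \cite{R}.
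\begin{itemize}
\item[(C1)] A convex set and its closure have the same relative interior.
\item[(C2)] If $C$ is a cone and $y_1,y_2\in\lin C$, then $y_1+z,\,y_2+z\in C$ for some $z\in C$.
\item[(C3)] A sum of cones $C_1,\dots,C_s$ is closed if $\sum y_j=o$ with $y_j\in C_j$ forces all $y_j=o$. If $C$ is pointed, then $C\cap(y-C)$ is bounded.
\item[(C4)] If cones $C,C'$ have a common interior point, then $(C\cap C')^\circ=C^\circ+(C')^\circ$.
\item[(C5)] If a nonempty closed convex set has a pointed recession cone $Z$, then its support function is finite on $\interior Z^\circ$, and the values there determine the set.
\item[(C6)] If closed convex sets $K,L$ meet, then $a\cdot(K\cap L)=(a\cdot K)\cap(a\cdot L)$ for $a\ge0$. The smallest cone containing $K\times\{1\}$ is $\{(x,t):t\ge0,\ x\in t\cdot K\}$.
\end{itemize}

To avoid signs, put $K^\sharp=-K^*$. By \cite[Section 3]{XLL}, $\sharp$ is an involution of $\PC^n$ that interchanges $\land$ with $\lor$ and $\emptyset$ with $\R^n$, and every closed pseudo-cone satisfies
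\[
\rec K=\cl\R_+K,\qquad\rec K^\sharp=-(\rec K)^\circ.
\]
Hence the \emph{gauge} $\gamma_K(x)=\inf\{\langle u,x\rangle:u\in K^\sharp\}$ is concave, upper semicontinuous and positively homogeneous. It is nonnegative on $\rec K$ and equals $-\infty$ elsewhere, and
\begin{equation}\label{E:gauge}
\gamma_K(x)\ge a\iff x\in a\cdot K\qquad(a\ge0).
\end{equation}

When we work in a flat $A$, interiors refer to $A$, and a polytope is \emph{solid} if it has interior points.

\begin{Lem}\label{L:tilt}
Let $\dim A\ge2$, let $R\subset A$ be a polytope, let $J\subset A$ be a closed half-space, and let $q\in\interior J$. There are polytopes $P_1,P_2$ with $q\in\interior P_j$, $P_j\cap R\subset J$ and $R\subset[P_1,P_2]$.
\end{Lem}
\begin{proof}
Move the boundary of $J$ halfway towards $q$ and tilt it slightly in two different ways. This gives half-spaces $J_1,J_2$ with non-parallel boundaries, $q\in\interior J_j$ and $J_j\cap R\subset J$. No half-space contains both, so $[J_1,J_2]=A$. Intersect $J_1$ and $J_2$ with a sufficiently large cube.
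\end{proof}

\section{Profiles and the duality}\label{S:prof}
Call $F\subset\R_+^k\times\R^r$ \emph{increasing} if $F+(\R_+^k\times\{o\})\subset F$. For an increasing $F$ and a closed pseudo-cone $K\subset\R^n$, put
\begin{equation}\label{E:Phi}
\begin{split}
\Phi_F(K)&=\{(x_1,\dots,x_k,w):(\gamma_K(x_1),\dots,\gamma_K(x_k),w)\in F\}\\
&=\bigcup_{(a,w)\in F}(a_1\cdot K)\times\dots\times(a_k\cdot K)\times\{w\}.
\end{split}
\end{equation}
By \eqref{E:gauge}, the two expressions agree, and they extend the definition for upright $F$. If $F$ is closed and convex, then so is $\Phi_F(K)$, since $\gamma_K$ is upper semicontinuous and concave. Note that
\begin{equation}\label{E:ray}
\Phi_F(\overline x)=\{(a_1x,\dots,a_kx,w):(a,w)\in F\}.
\end{equation}

\begin{Lem}\label{L:sharp}
If $F$ is an increasing closed pseudo-cone, then so is $F^\sharp$. For every closed pseudo-cone $K$, the set $\Phi_F(K)$ is a closed pseudo-cone and $\Phi_F(K)^\sharp=\Phi_{F^\sharp}(K^\sharp)$.
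\end{Lem}
\begin{proof}
Each of the conditions $F\subset\R^k_+\times\R^r$ and $F+(\R^k_+\times\{o\})\subset F$ implies the other one for $F^\sharp$. Since $\gamma_K$ is homogeneous and $\gamma_K(o)=0$, the set $\Phi_F(K)$ is a closed pseudo-cone.

For $a\ge0$, the infimum of $\langle u,\cdot\rangle$ over $a\cdot K$ is $a\gamma_{K^\sharp}(u)$ if $u\in\rec K^\sharp$, and is $-\infty$ otherwise. By \eqref{E:Phi}, $(u_1,\dots,u_k,\eta)\in\Phi_F(K)^\sharp$ therefore means that all $u_i\in\rec K^\sharp$ and
\[
\sum_ia_i\gamma_{K^\sharp}(u_i)+\langle\eta,w\rangle\ge1\quad\text{for all }(a,w)\in F.
\]
This says that $(u_1,\dots,u_k,\eta)\in\Phi_{F^\sharp}(K^\sharp)$.
\end{proof}

\begin{Thm}\label{T:suff}
If $F$ is a profile, then $\Phi_F$ is a non-constant homomorphism.
\end{Thm}
\begin{proof}
Let $K,L$ be closed pseudo-cones. If they meet, then $\Phi_F(K\cap L)=\Phi_F(K)\cap\Phi_F(L)$ by (C6). If they are disjoint, then so are their images, because for each $w\in D$ some $p_i(w)$ is positive. The cases involving $\emptyset$ or $\R^n$ are trivial. Thus $\Phi_F$ preserves $\land$, and so does $\Phi_{F^\sharp}$. By Lemma \ref{L:sharp}, $\Phi_F(K)=\Phi_{F^\sharp}(K^\sharp)^\sharp$, so $\Phi_F$ preserves $\lor$.
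\end{proof}

\begin{Rem}
For $r=0$, the set $F=p+\R^k_+$ has $F^\sharp=\{b\in\R_+^k:\langle b,p\rangle\ge1\}$. It is a profile just when $p$ has exactly one positive coordinate. So $K\times(\rec K)^{k-1}$ defines a homomorphism, while $K\times K$ does not. For $r>0$ the copies of $K$ can interact. With $t_+=\max\{t,0\}$, the map $p(w)=(w_+,(1-w)_+)$ on $\R$ defines a profile, since $F^\sharp$ is given by $\eta\mapsto((1-\eta)_+,\max\{1,\eta\})$.
\end{Rem}

\begin{proof}[\textbf{Theorem \ref{T:dual} and Corollary \ref{C:low} follow from Theorem \ref{T:main}}]
A map $\tau$ interchanges the operations exactly when $K\mapsto\tau(K^*)$ preserves them. So the two theorems are equivalent.

If $m<n$, there is no admissible $k$. If $n\le m<2n$, then $k=1$. The upright sets are then the epigraphs of the lower semicontinuous convex functions $p\not\equiv\infty$ with values in $(0,\infty]$ and $p(\lambda w)\le\lambda p(w)$ for $\lambda\ge1$. The increasing set $F^\sharp$ is upright exactly when it contains no point $(0,\eta)$. By separation, this means that $o\in\cl\{p<\infty\}$.
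\end{proof}

\section{Homomorphisms}\label{S:hom}
It is convenient to classify a larger class of maps. Let $\mathcal F$ be the family of polytopes in a flat, or the family of closed pseudo-cones in $\R^n$. A \emph{partial homomorphism} assigns to each $K\in\mathcal F$ a cone $\psi(K)$ in a vector space $Y$, so that
\begin{align*}
\psi(K\cap L)&=\psi(K)\cap\psi(L)&&\text{whenever }K\cap L\in\mathcal F,\\
\psi(\cl[K,L])&=\cl(\psi(K)+\psi(L))&&\text{whenever }\cl[K,L]\in\mathcal F.
\end{align*}
Such a map preserves inclusions.

\subsection{Partial homomorphisms of polytopes}
Let $\psi$ be a partial homomorphism on the polytopes of a flat $A$ with $\dim A\ge2$. Write
\[
C_x=\psi(\{x\}),\qquad Y_x=\lin C_x,\qquad\Lambda(P)=\lin\psi(P).
\]
Thus $\Lambda(P)$ is the sum of the $Y_x$ over the vertices of $P$.

\begin{Lem}\label{L:span}
The space $\Lambda(P)$ is the same for all solid polytopes $P$.
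\end{Lem}
\begin{proof}
Choose a solid $P_0$ for which $\Lambda_0=\Lambda(P_0)$ has least dimension. The set $X=\{x\in A:C_x\subset\Lambda_0\}$ is convex, and it suffices to prove $X=A$. Suppose not. Then $\cl X\ne A$. Choose $x'\notin\cl X$ for which $\Lambda_1=\Lambda([x',P_0])$ has least dimension. Then $\Lambda_1\not\subset\Lambda_0$, and $\Lambda([x,P_0])=\Lambda_1$ for all $x$ in the nonempty open set $O=\interior[x',P_0]\setminus\cl X$.

Fix $x_0\in O$. Moving $x_0$ slightly away from two different points of $P_0$, we get distinct $x_1,x_2\in O$ with $x_0\in[x_j,P_0]$. Let $P_1\subset P_0$ be a solid polytope around an interior point of $P_0$ not on the line $\aff\{x_1,x_2\}$. If $P_1$ is small enough, then
\[
[x_1,P_1]\cap[x_2,P_1]\subset P_0.
\]
By minimality, $\Lambda(P_1)=\Lambda_0$.

Let $y\in\relint\psi([x_0,P_0])$. Since the linear hulls agree, $y\in\relint\psi([x_j,P_0])$ for $j=1,2$. By (C1), $y=c_j+y_j$ with $c_j\in C_{x_j}$ and $y_j\in\psi(P_0)$. By (C2), there is $z\in\Lambda_0$ with $y_1+z,\,y_2+z\in\psi(P_1)$. Hence
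\[
y+z\in\psi([x_1,P_1])\cap\psi([x_2,P_1])\subset\psi(P_0).
\]
So $y\in\Lambda_0$. This gives $\Lambda_1\subset\Lambda_0$, a contradiction.
\end{proof}

\begin{Lem}\label{L:lineality}
All the cones $\psi(P)$ have the same lineality space.
\end{Lem}
\begin{proof}
By Lemma \ref{L:span}, we may assume that $\psi(P)$ has interior points for all solid $P$. The lineality space increases with $P$, so it is a fixed space $N$ for all $P$ containing some polytope $R_0$. We must show that $N\subset\psi(P)$ for every $P$. Each point is an intersection of two solid polytopes, so we may take $P$ solid.

Put $R=[R_0,P]$ and $\Pi(Q)=\psi(Q)^\circ$. Let $J\supset P$ be a closed half-space and $q\in\interior P$. Take $P_1,P_2$ from Lemma \ref{L:tilt}, and put $R'=[P_1,P_2]$. Both $\Pi(R)$ and $\Pi(R')$ span $N^\perp$. Let $\xi\in\Pi(J\cap R)$. As $P_j\cap R$ is solid, (C4) gives
\[
\xi\in\Pi(P_j\cap R)=\Pi(P_j)+\Pi(R),\qquad j=1,2.
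\]
Write $\xi=\xi_j+\zeta_j$ accordingly. By (C2), there is $\zeta\in N^\perp$ with $\zeta_j+\zeta\in\Pi(R')\subset\Pi(P_j)$ for both $j$. Then
\[
\xi+\zeta\in\Pi(P_1)\cap\Pi(P_2)=\Pi(R')\subset N^\perp.
\]
Hence $\xi\in N^\perp$, which proves $N\subset\psi(J\cap R)$. Finally, $P$ is a finite intersection of such sets $J\cap R$.
\end{proof}

Passing to $Y/N$, we may thus make all values of $\psi$ pointed; we then call $\psi$ \emph{pointed}. In that case (C3) gives $\psi([P,Q])=\psi(P)+\psi(Q)$, without closure. For polytopes containing a point $q$, define
\[
\chi_q(P)=\psi(P)+Y_q=\psi(P)-C_q.
\]
For pointed $\psi$ and $q\in P\cap Q$ we have
\begin{equation}\label{E:chi}
\chi_q([P,Q])=\chi_q(P)+\chi_q(Q),\qquad\chi_q(P\cap Q)=\chi_q(P)\cap\chi_q(Q).
\end{equation}
Indeed, if $y+c\in\psi(P)$ and $y+c'\in\psi(Q)$ with $c,c'\in C_q$, then $y+c+c'$ lies in both cones.

The next lemma is the main step. Its countability argument is of the kind introduced by Gruber \cite{G91} and used in \cite{AW,XLL}.

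\begin{Lem}\label{L:plane}
Let $\psi$ be pointed, let $S$ be a segment, and let $q\in\relint S$. Then
\begin{itemize}
\item[\rm(a)] $\Lambda(S)$ depends only on the line $\aff S$;
\item[\rm(b)] $\chi_q(S)=\Lambda(S)$;
\item[\rm(c)] $\psi(S)\cap Y_q=C_q$.
\end{itemize}
\end{Lem}
\begin{proof}
We may assume that $A$ is a plane and that the convex set $\Psi=\bigcup_P\psi(P)$ spans $Y$. We use induction on $\dim Y$, the case $Y=\{o\}$ being trivial.

\assertion{I} $\Psi+Y_q=Y$ for every $q\in A$.
\smallskip

Otherwise some nonzero linear form $\xi$ is nonnegative on $\Psi$ and vanishes on $C_q$. Then $\psi'(P)=\psi(P)\cap\ker\xi$ is a pointed partial homomorphism. Its values span a space $Y'$ with $C_q\subset Y'\subset\ker\xi$. Suppose that non-collinear segments $S_1,S_2$ cross at a relative interior point $s$ of both. Since $\psi'(\{s\})$ lies in both $\psi'(S_j)$, the set $\psi'(S_1)-\psi'(S_2)$ is invariant under translation by $\lin\psi'(\{s\})$. Part (b) for $\psi'$ and Lemma \ref{L:span} therefore give
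\begin{equation}\label{E:cross}
\psi'(S_1)-\psi'(S_2)=\lin\psi'(S_1)+\lin\psi'(S_2)=Y'.
\end{equation}

Let $x\ne q$ and $y\in C_x$, and put $X=\{s\in A:y\in C_s+Y'\}$. If $x\in[q,x']$, then $C_x\subset C_q+C_{x'}$ and so $x'\in X$. Thus $X$ has more than one point. Let $x_1,x_2\in X$ be distinct, and let $s$ be off their line. Choose segments $S_j\ni x_j$ crossing at $s$ as above, and $y_j\in C_{x_j}\cap(y+Y')$. By \eqref{E:cross}, $y_2-y_1=z_1-z_2$ with $z_j\in\psi'(S_j)$. Then
\[
y_1+z_1=y_2+z_2\in\psi(S_1)\cap\psi(S_2)=C_s,
\]
so $s\in X$. Repeating this step gives $X=A$. In particular $q\in X$, whence $\xi(y)=0$. So $\xi$ vanishes on every $C_x$, a contradiction.

\assertion{II} If $q\in\interior P$, then $\chi_q(P)=Y$. Consequently (a) holds.
\smallskip

By Assertion I, $\chi_q(R)$ contains a basis of $Y$ and its negative for some large polygon $R\supset P$. So $\chi_q(R)=Y$. For a closed half-plane $J\supset P$, take $P_1,P_2$ from Lemma \ref{L:tilt}. By \eqref{E:chi},
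\[
\chi_q(J\cap R)\supset\chi_q(P_1\cap R)+\chi_q(P_2\cap R)=\chi_q(P_1)+\chi_q(P_2)\supset\chi_q(R)=Y.
\]
Intersecting finitely many such sets gives $\chi_q(P)=Y$.

If $S\subset S'$ are segments and $q\in\relint S$, then $S=S'\cap P$ for a polygon with $q\in\interior P$. Hence
\begin{equation}\label{E:germ}
\chi_q(S)=\chi_q(S').
\end{equation}
Taking linear hulls proves (a).

\assertion{III} Every segment $S$ has a point $q\in\relint S$ with $\chi_q(S)=\Lambda(S)$.
\smallskip

For $t\in S$, let $\Theta_t$ be the smallest face of $\psi(S)$ containing $C_t$. Choose an open interval $I\subset S$ for which the face $\Theta_I=\bigcap_{t\in I}\Theta_t$ has greatest dimension. Then $\Theta_{I'}=\Theta_I$ for every open subinterval $I'$.

We claim that $C_t\subset\Theta_I$ for all $t\in I$. Otherwise choose $t\in I$ and $y\in C_t\setminus\Theta_I$ so that the smallest face $\Theta$ containing $y$ has least dimension. There are $s,s'\in I$, on opposite sides of $t$, with $y\notin\Theta_s$ and $y\notin\Theta_{s'}$. Write $y=z+z'$ with $z\in C_s$ and $z'\in C_{s'}$. Then $z$ lies in $\Theta\cap\Theta_s$, a proper face of $\Theta$. By minimality $z\in\Theta_I$, and likewise $z'\in\Theta_I$. So $y\in\Theta_I$, a contradiction.

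By the claim and (a), $\Theta_I$ spans $\Lambda(S)$, so $\Theta_I=\psi(S)$. Hence $C_q$ meets $\relint\psi(S)$ for each $q\in I$, which gives the assertion.

\medskip
For a line $G$, let $\psi(G)$ be the union of the $\psi(S)$ over segments $S\subset G$, and let $Y_G$ be its linear hull. If distinct lines $G,G'$ pass through $q$, then
\begin{equation}\label{E:lines}
\psi(G)\cap\psi(G')=C_q.
\end{equation}

\assertion{IV} $\Psi\cap Y_G=\psi(G)$ for every line $G$.
\smallskip

Let $y\in\psi(P)\cap Y_G$. Choose a segment $S\subset G$ disjoint from $P$, and $q\in S$ as in Assertion III. The cone $C_q$ is closed and has interior points in $Y_q$. So if $G'$ is a line through $q$ and $(\psi(G')\cap Y_q)\setminus C_q$ is nonempty, this set contains an open subset of $Y_q$. By \eqref{E:lines} these sets are pairwise disjoint, so only countably many are nonempty. We may therefore choose $G'\ne G$ through $q$ with
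\[
G'\cap P=\emptyset,\qquad\psi(G')\cap Y_q=C_q.
\]
Take $x\in G$ on the same side of $G'$ as $P$, and farther from $G'$ than every point of $P$. Then $P\subset[x,S']$ for a segment $S'\subset G'$ containing $q$. Write $y=z+z'$ with $z\in C_x$ and $z'\in\psi(S')$. By \eqref{E:chi},
\[
z'\in\psi(S')\cap Y_G\subset\chi_q(S')\cap\chi_q(S)=Y_q.
\]
Thus $z'\in C_q$ and $y\in\psi([x,q])$, as required.

\medskip
To prove (b), let $y\in\Lambda(S)$. By Assertion I, $y+c\in\Psi$ for some $c\in C_q$. By Assertion IV, $y+c\in\psi(S')$ for a segment $S'\supset S$. So $y\in\chi_q(S)$ by \eqref{E:germ}. Part (c) follows from Assertion IV, applied to two lines through $q$, and \eqref{E:lines}.
\end{proof}

From now on let $V=\R^n$ with $n\ge3$, let $\ell$ be the last coordinate, and let $A=H=\{\ell=1\}$. The next lemma is in the spirit of von Neumann's coordinatization of modular lattices \cite{vN}; convexity is what forces real linearity.

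\begin{Lem}\label{L:coord}
Let $\psi$ be pointed, with values spanning $Y$. There are vector spaces $M,W$ and an identification $Y=(M\otimes V)\oplus W$ such that $Y_x=(M\otimes x)\oplus W$ for all $x\in H$.
\end{Lem}
\begin{proof}
For a flat $A\subset H$, put $Y_A=\sum_{x\in A}Y_x$. By Lemma \ref{L:plane}(a), it is enough to sum over any set with affine hull $A$. If $q\in A$ and $\dim A\ge1$, take the convex hull $P$ of finitely many segments centred at $q$ that span $A$. Then $\chi_q(P)=Y_A$ by Lemma \ref{L:plane}(b). Hence \eqref{E:chi} gives
\begin{equation}\label{E:flats}
Y_A\cap Y_{A'}=Y_q\quad\text{if }A\cap A'=\{q\}.
\end{equation}

Let $W=\bigcap_xY_x$. We claim that $Y_A\cap Y_x=W$ for $x\notin A$. Let $y\in Y_A\cap Y_x$ and $q\in A$. By \eqref{E:flats} with $A'=\aff\{x,q\}$, we have $y\in Y_q$. Again by \eqref{E:flats}, whenever $\{s:y\in Y_s\}$ contains two points, it contains every point off their line. So this set is $H$, and the claim follows.

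For $\ell(x)>0$, put $U_x=Y_{x/\ell(x)}/W$. We have shown that for linearly independent $x_1,\dots,x_s$ the sum of the $U_{x_j}$ is direct, and contains $U_x$ whenever $x\in\lin\{x_1,\dots,x_s\}$.

Fix $e\in H$. Put $M=U_e$ and $\Sigma=\{x\in V\setminus\R e:0<\ell(x)<1\}$. The open set $\Sigma$ is connected, since $n\ge3$. For $x\in\Sigma$ we have $M\oplus U_{e-x}=U_x\oplus U_{e-x}$. So projection along $U_{e-x}$ is an isomorphism $f_x\colon M\to U_x$, and $f_x+f_{e-x}=\mathrm{id}_M$. We regard $f$ as a map from $\Sigma$ to $\operatorname{Hom}(M,Y/W)$.

Let $x,x',x''\in\Sigma$ be linearly independent with sum $e$. Since $U_{e-x}\subset U_{x'}\oplus U_{x''}$, and similarly for $x'$ and $x''$, the components of $a\in M$ in $U_x\oplus U_{x'}\oplus U_{x''}$ are $f_xa$, $f_{x'}a$, $f_{x''}a$. Hence
\begin{equation}\label{E:add}
f_{x+x'}=\mathrm{id}_M-f_{x''}=f_x+f_{x'}.
\end{equation}

The map $f$ is locally bounded. Indeed, let $y\in C_e$, and let $x$ range over a compact subset of $\Sigma$. The points $x/\ell(x)$ and $(e-x)/\ell(e-x)$ stay in a polytope $P$, and $e$ lies between them. Splitting $y$ accordingly shows that $f_x(y+W)$ has a representative in $\psi(P)\cap(y-\psi(P))$. This set is bounded by (C3), and the classes $y+W$ span $M$.

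Fix $x_0\in\Sigma$, and choose $x'$ so that \eqref{E:add} applies to $x_0,x'$. For $x$ near $x_0$ and small $v$, it gives $f_{x+v}-f_x=f_{x'+v}-f_{x'}$. The right side does not depend on $x$, so $f_{x+v}+f_{x-v}=2f_x$. A locally bounded solution of this equation is locally affine. Thus $f$ is affine on $\Sigma$, and by \eqref{E:add} it extends to a linear map on $V$, with $f_e=\mathrm{id}_M$.

The linear map $a\otimes x\mapsto f_xa$ takes $M\otimes x$ isomorphically onto $U_x$ for each $x\in H$. Using a basis of $V$ in $H$, we see that it is an isomorphism $M\otimes V\to Y/W$. It remains to choose a complement of $W$.
\end{proof}

We now pass from the linear hulls to the cones themselves.

\begin{Lem}\label{L:shear}
Let $X=H$ or $X=V\setminus\{o\}$. For $x\in X$, let $C_x\subset(M\otimes V)\oplus W$ be a pointed cone with $\lin C_x=(M\otimes x)\oplus W$. Suppose that
\[
C_x=(C_{x'}+C_{x''})\cap\lin C_x
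\]
whenever $x',x''\in X$ are linearly independent and $x\in\relint[x',x'']$. Then, after a linear automorphism of $(M\otimes V)\oplus W$,
\begin{equation}\label{E:Cx}
C_x=\{a\otimes x+w:(a,w)\in E\}\qquad(x\in X)
\end{equation}
for a single cone $E\subset M\times W$ with interior points.
\end{Lem}
\begin{proof}
Put $E_x(a)=\{w\in W:a\otimes x+w\in C_x\}$. For $x=(1-t)x'+tx''$ as in the hypothesis,
\begin{equation}\label{E:fibre}
E_x(a)=(1-t)E_{x'}(a)+tE_{x''}(a).
\end{equation}
Given independent $x,x'\in X$, take $x''=2x-x'$. We find that $E_{x'}(a)\neq\emptyset$ whenever $E_x(a)\ne\emptyset$, and that $E_{x'}(o)\subset E_x(o)$. So $\Gamma=\{a:E_x(a)\ne\emptyset\}$ and $Z=E_x(o)$ do not depend on $x$. The set $\Gamma$ spans $M$. The pointed cone $Z$ is the recession cone of every nonempty $E_x(a)$.

For $a\in\Gamma$ and $\eta\in\interior Z^\circ$, let $h_x(a,\eta)$ be the support function of $E_x(a)$ at $\eta$. It is finite by (C5). By \eqref{E:fibre}, it is affine in $x$ on each line in $X$, and hence on $X$. For $X=V\setminus\{o\}$ this is seen as follows. After subtracting an affine function, it vanishes on $H$ and at one further point. Lines through that point show that it vanishes on a dense open set, and every point of $X$ lies on a line in $X$ meeting this set.

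Fix $e\in X$ and put $V_0=\aff X-e$. Write
\[
h_{e+v}(a,\eta)=h_e(a,\eta)+\beta(v,a,\eta),
\]
with $\beta$ linear in $v\in V_0$. Each $h_x$ is superadditive in $a$, subadditive in $\eta$, and positively homogeneous in each. So is $\beta(v,\cdot,\cdot)=\lim_{s\to\infty}h_{e+sv}/s$. As this holds for both $v$ and $-v$, the function $\beta$ extends to a trilinear form. Thus $\beta(v,a,\eta)=\langle\eta,\sigma(a\otimes v)\rangle$ for some linear $\sigma\colon M\otimes V\to W$. By (C5), $E_x(a)-\sigma(a\otimes x)$ does not depend on $x$. Apply the automorphism $T+w\mapsto T+w-\sigma(T)$.
\end{proof}

Call a cone $E\subset\R^k\times W$ \emph{additive} if
\begin{equation}\label{E:additive}
E=\Bigl\{(a,w):a\in\R^k_+,\ w\in Z+\sum_ia_iB_i\Bigr\},
\end{equation}
where $Z\subset W$ is a cone and the $B_i$ are nonempty closed convex sets with recession cone $Z$. We allow $k=0$.

\begin{Lem}\label{L:simplex}
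Let $\psi$ be pointed and satisfy \eqref{E:Cx} on $H$, where $E$ has interior points. Then $E$ is additive with respect to a suitable basis of $M$.
\end{Lem}
\begin{proof}
Put $E(a)=\{w:(a,w)\in E\}$ and $\Gamma=\{a:E(a)\neq\emptyset\}$. For a linear form $u$ on $V$, we also write $u$ for the map $M\otimes V\to M$, $a\otimes x\mapsto u(x)a$.

\assertion{I} Let $P=\{x\in H:u_j(x)\ge0,\ 1\le j\le s\}$ be a solid polytope, where no $u_j$ is constant on $H$. Then
\[
\psi(P)=\{T+w:u_j(T)\in\cl\Gamma\text{ for all }j,\ (\ell(T),w)\in E\}.
\]

The inclusion $\subset$ holds because $\psi(P)$ is a sum of cones $C_x$ with $x\in P$. For the converse, fix $u=u_j$. Let $J_j=H\cap\{u\ge0\}$, and let $\Psi_j$ be the union of the $\psi(Q)$ with $Q\subset J_j$. Choose $x_0\in H$ and $v_0\in\ker\ell$ with $u(x_0)=0$ and $u(v_0)=1$.

If $(a,w)\in E$, $v\in\ker\ell$ and $u(v)\ge0$, then $\cl\Psi_j$ contains
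\[
a\otimes v=\lim_{t\to\infty}t^{-1}\bigl(a\otimes(x_0+tv)+w\bigr).
\]
In particular it contains the space $M\otimes(\ker\ell\cap\ker u)$. Modulo this space, every $T$ equals $\ell(T)\otimes x_0+u(T)\otimes v_0$. So the open set
\[
O_j=\{T+w:u(T)\in\interior\Gamma,\ (\ell(T),w)\in\interior E\}
\]
lies in $\cl\Psi_j$, and by (C1) it lies in $\Psi_j$. Hence each point of $\bigcap_jO_j$ lies in $\bigcap_j\psi(J_j\cap R)=\psi(P)$ for some large polytope $R\supset P$.

Now fix $q\in\interior P$ and $(a_0,w_0)\in\interior E$. Adding $\varepsilon(a_0\otimes q+w_0)$ to any point on the right side of the assertion gives a point of $\bigcap_jO_j$. Let $\varepsilon\to0+$.

\assertion{II} $\Gamma$ is closed and pointed, and $E(a+b)=E(a)+E(b)$ for $a,b\in\Gamma$.
\smallskip

Let $P$ be a simplex with vertices $v_1,\dots,v_n$, and let $u_1,\dots,u_n$ be the dual basis. If $a,b\in\cl\Gamma$ and $w\in E(a+b)$, then Assertion I gives
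\[
a\otimes v_1+b\otimes v_2+w\in\psi(P)=C_{v_1}+\dots+C_{v_n}.
\]
Hence $w\in E(a)+E(b)+E(o)=E(a)+E(b)$. The opposite inclusion is clear. Taking $b\in\interior\Gamma$ shows that $E(a)\ne\emptyset$, so $\Gamma$ is closed. If $\pm a\in\Gamma$, then $\pm a\otimes v\in\psi(P)$ for all $v\in\ker\ell$, so $a=o$.

\assertion{III} $\Gamma$ is generated by a basis of $M$.
\smallskip

This step is the characterization of simplices by means of a square, due to Namioka and Phelps \cite{NP}; see also \cite{ALPP}. Let $t_1,\dots,t_{n-1},\ell$ be the coordinates of $V$, and let $P\subset H$ be the cube $0\le t_j\le\ell$. Suppose that $a_0+a_1=b_0+b_1$ with all terms in $\Gamma$. Define $T$ by $\ell(T)=a_0+a_1$, $t_1(T)=a_1$, $t_2(T)=b_1$, and $t_j(T)=o$ for $j>2$. By Assertion I, $T=\sum_vc_v\otimes v$ over the vertices of $P$, with $c_v\in\Gamma$. Grouping the vertices by their first two coordinates gives $c_{ij}\in\Gamma$ with
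\[
a_i=c_{i0}+c_{i1},\qquad b_j=c_{0j}+c_{1j}.
\]
By induction, any two finite sums in $\Gamma$ with the same value have such a common refinement.

A linear dependence among generators of distinct extreme rays would give $\sum a_i=\sum b_j$, with nonzero terms on distinct extreme rays. In a common refinement, each $c_{ij}$ lies on two different rays and so vanishes. This is impossible, and the assertion follows.

\medskip
Take $Z=E(o)$, and let the $B_i$ be the fibres of $E$ over this basis. Assertion II gives \eqref{E:additive}.
\end{proof}

\begin{Thm}\label{T:poly}
For every partial homomorphism $\psi$ on the polytopes of $H$, there are an identification $Y=V^k\times W$ and an additive cone $E$ such that
\[
\psi(P)=\{(x_1,\dots,x_k,w):x_i\in\R_+P,\ (\ell(x_1),\dots,\ell(x_k),w)\in E\}.
\]
\end{Thm}
\begin{proof}
Suppose first that $\psi$ is pointed and its values span $Y$. By Lemmas \ref{L:coord} and \ref{L:plane}(c), Lemma \ref{L:shear} applies. With Lemma \ref{L:simplex}, it gives the formula for points. Summing over the vertices gives it for $P$.

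In general, restrict to the span of the values and factor out the common lineality space $N$ of Lemma \ref{L:lineality}. To return to $\psi$, adjoin $N$ and a complement of the span to $W$, and add $N$ to $Z$ and to each $B_i$.
\end{proof}

\subsection{Homomorphisms for $n\ge3$}
We first glue the descriptions obtained on different hyperplanes. Formula \eqref{E:Phi} is used below with $W$ in place of $\R^r$, and also for $k=0$.

\begin{Thm}\label{T:partial}
Let $\psi$ be a partial homomorphism on the closed pseudo-cones of $V$. There are an identification $Y=V^k\times W$ and an increasing additive cone $E$ such that $\psi(K)=\Phi_E(K)$ for all closed pseudo-cones $K$.
\end{Thm}
\begin{proof}
Put $C_x=\psi(\overline x)$ and $Y_x=\lin C_x$ for $x\ne o$.

\assertion{I} The identification and $E$ can be chosen so that $C_x=\Phi_E(\overline x)$ for all $x\ne o$.
\smallskip

On each hyperplane missing $o$, the map $P\mapsto\psi(\overline P)$ is a partial homomorphism. Any two or three linearly independent vectors lie in such a hyperplane. By Lemma \ref{L:lineality}, all $C_x$ have the same lineality space. As in the preceding proof, we may assume that the $C_x$ are pointed and work in their span, again denoted by $Y$.

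If $x,x'$ are independent, then
\begin{equation}\label{E:two}
Y_z\subset Y_x+Y_{x'}\quad\text{for all nonzero }z\in\lin\{x,x'\}.
\end{equation}
Indeed, this holds on $G=\aff\{x,x'\}$ by Lemma \ref{L:plane}(a), and hence on the half-plane $[1,\infty)G$ by monotonicity. Every other $z$ lies on a line that misses $o$ and has two points in this half-plane, so Lemma \ref{L:plane}(a) applies again.

For independent $z,x,x'$, Lemma \ref{L:coord} gives
\begin{equation}\label{E:three}
Y_z=(Y_z+Y_x)\cap(Y_z+Y_{x'}).
\end{equation}
By \eqref{E:two} and \eqref{E:three}, $Y_{\lambda z}=Y_z$ for $\lambda\ne0$, and the $Y_x$ with $x\in H$ span $Y$. Lemma \ref{L:coord} on $H$ now gives $Y_z=(M\otimes z)\oplus W$ whenever $\ell(z)\ne0$. If $\ell(z)=0$, take $x,x'\in H$ in \eqref{E:three}. By \eqref{E:two}, $Y_z+Y_x=Y_{z+x}+Y_x$, and similarly for $x'$. So the same formula for $Y_z$ holds.

By Lemma \ref{L:plane}(c), we can apply Lemma \ref{L:shear} with $X=V\setminus\{o\}$, and then Lemma \ref{L:simplex}. This gives an additive cone $E$ with
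\[
C_x=\{(a_1x,\dots,a_kx,w):(a,w)\in E\}\qquad(x\ne o).
\]
For $\lambda\ge1$, the inclusion $C_{\lambda x}\subset C_x$ gives $B_i\subset\lambda B_i$. Since $B_i$ is closed, $o\in B_i$. Hence $E$ is increasing, and \eqref{E:ray} proves the assertion.

\assertion{II} $\Phi_E(K)$ is the smallest cone containing all $C_x$ with $x\in K$.
\smallskip

It is a cone containing them. Conversely, let $(x_1,\dots,x_k,w)\in\Phi_E(K)$; we may assume $k\ge1$. Adding an arbitrarily small positive multiple of a point of $K$ to each $x_i$, we may assume that all $a_i=\gamma_K(x_i)$ are positive. Write $w=\sum w_i$ with $w_i\in a_iB_i$. The given point is the sum of the points $(o,\dots,x_i,\dots,o,w_i)\in C_{x_i/a_i}$, and $x_i/a_i\in K$. This proves the assertion.

\medskip
It follows that $\Phi_E(K)\subset\psi(K)$, with equality if $K$ is the join of finitely many rays $\overline x$. It remains to prove $\psi(K)\subset\Phi_E(K)$ in general. Every $K$ is the join of its nonempty intersections with the closed orthants, so we may assume that $\rec K$ is pointed.

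The set $U$ of those $u\in K^\sharp$ that are positive on $\rec K\setminus\{o\}$ is then dense in $K^\sharp$. Let $u_0,\dots,u_k\in U$. Choose a polyhedral cone $C\supset\rec K$ such that all $u_i$ are positive on $C\setminus\{o\}$, and put
\[
L=\{x\in C:\langle u_i,x\rangle\ge1\text{ for }0\le i\le k\}\supset K.
\]
The sets $P_i=L\cap\{\langle u_i,\cdot\rangle=1\}$ are polytopes or empty, and $L=\bigcup_i[1,\infty)P_i$. So $L$ is a join of finitely many rays, and $\psi(K)\subset\psi(L)=\Phi_E(L)$. Since $\gamma_L\le\langle u_i,\cdot\rangle$, every $(x_1,\dots,x_k,w)\in\psi(K)$ satisfies
\[
(\langle u_1,x_1\rangle,\dots,\langle u_k,x_k\rangle,w)\in E.
\]
Let each $\langle u_i,x_i\rangle$ tend to its infimum $\gamma_K(x_i)$, which is nonnegative. As $E$ is closed, the point lies in $\Phi_E(K)$.
\end{proof}

The next lemma uses the argument of \cite[Lemma 4.4]{XLL}, which does not depend on the target.

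\begin{Lem}\label{L:proper}
A non-constant homomorphism $\varphi\colon\PC^n\to\PC^m$ maps closed pseudo-cones to closed pseudo-cones.
\end{Lem}
\begin{proof}
Suppose that $\varphi(K)=\emptyset$ for a closed pseudo-cone $K$, and let $y\in K$. Then $\varphi(\overline y)=\varphi(\emptyset)=\emptyset$. Let $x$ be independent of $y$, and put $s=2x-y$, $t=2x-2y$. Then $\overline x\subset(\overline y\lor\overline s)\land(\overline y\lor\overline t)$, so
\[
\varphi(\overline x)\subset\varphi(\overline s)\land\varphi(\overline t)=\varphi(\emptyset)=\emptyset.
\]
The same holds for $-x$. Hence $\varphi(\R^n)=\emptyset$ and $\varphi$ is constant, a contradiction. Applying this to $K\mapsto\varphi(K^\sharp)^\sharp$ excludes the value $\R^m$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{T:main}}]
Sufficiency is Theorem \ref{T:suff}. Let $\varphi$ be a non-constant homomorphism. By Lemma \ref{L:proper} and (C6),
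\[
\psi(K)=\{(y,t)\in\R^m\times\R:t\ge0,\ y\in t\cdot\varphi(K)\}
\]
is a partial homomorphism. By Theorem \ref{T:partial}, we may identify $\R^m\times\R$ with $V^k\times W$ so that $\psi=\Phi_E$.

Since $E$ is increasing, each vector $(o,\dots,x,\dots,o,o)$ lies in $\psi(\overline x)$. The coordinate $t$ is nonnegative on all these vectors, so it vanishes on $V^k$. Next, let $e=(o,1)\in\R^m\times\R$. If $y\in\varphi(\overline x)$, then
\[
e=2(y,1)-(2y,1)\in\lin\psi(\overline x)\subset(\R x)^k\times W.
\]
This holds for every $x$, so $e\in W$. With $W_0=W\cap\{t=0\}$, we thus have $\R^m=V^k\times W_0$. Identify $W_0$ with $\R^r$ and put
\[
F=\{(a,w)\in\R^k\times W_0:(a,w+e)\in E\}.
\]
After composing $\varphi$ with an element of $\GL(m)$, we obtain $\varphi(K)=\Phi_F(K)$ for all closed pseudo-cones $K$. Here $k\ge1$: otherwise $\varphi$ would be constant on the closed pseudo-cones, which generate $\PC^n$. The set $F$ is increasing. By \eqref{E:ray} it is a linear copy of $\varphi(\overline x)$, hence a closed pseudo-cone.

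\assertion{I} $F$ is upright and $\varphi(\emptyset)=\emptyset$.
\smallskip

For $u\ne o$, put $K_u=\{x:\langle u,x\rangle\ge1\}$. Let $(a,w),(b,w)\in F$, let $u,v$ be orthonormal, and put $x_i=a_iu+b_iv$. Then
\[
(x_1,\dots,x_k,w)\in\Phi_F(K_u)\cap\Phi_F(K_v)=\Phi_F(K_u\cap K_v).
\]
The gauge of $K_u\cap K_v$ at $x_i$ is $\min\{a_i,b_i\}$. So the fibre $\{a:(a,w)\in F\}$ is stable under coordinatewise minima. Being closed and increasing, a nonempty fibre has the form $p(w)+\R^k_+$ with $p(w)\in\R^k_+$. Moreover,
\[
\varphi(\emptyset)=\Phi_F(K_u)\cap\Phi_F(K_{-u})=(u^\perp)^k\times\{w:(o,w)\in F\}.
\]
The left side does not depend on $u$, so the last factor is empty. This proves the assertion.

\assertion{II} $F^\sharp$ is upright and $\varphi(\R^n)=\R^m$.
\smallskip

By Lemma \ref{L:sharp}, the homomorphism $K\mapsto\varphi(K^\sharp)^\sharp$ agrees with $\Phi_{F^\sharp}$ on closed pseudo-cones. Apply Assertion I to it.

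\medskip
Thus $F$ is a profile, and $\varphi=\Phi_F$ on all of $\PC^n$.
\end{proof}

\subsection{Homomorphisms of convex bodies and cones}
\begin{proof}[\textbf{Proof of Theorem \ref{T:bodies}}]
The map $K\mapsto\widehat K$ is injective, preserves intersections, and takes convex hulls to sums. Hence the right side $\psi_0(K)$ of \eqref{E:bodies} also preserves intersections and takes convex hulls to sums. This proves sufficiency.

Conversely, let $\varphi$ be a homomorphism, and identify $\R^d$ with $H\subset\R^{d+1}$. Theorem \ref{T:poly}, applied to $P\mapsto\widehat{\varphi(P)}$, gives \eqref{E:bodies} for polytopes. Intersecting two distinct points gives it for $\emptyset$. For any other $K$, with $P$ ranging over polytopes,
\[
\psi_0(K)=\bigcup_{P\subset K}\psi_0(P)\subset\widehat{\varphi(K)}\subset\bigcap_{P\supset K}\psi_0(P)=\psi_0(K).\qedhere
\]
\end{proof}

\begin{Rem}\label{R:data}
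The data in \eqref{E:bodies} define a map into $\mathcal K^m$ exactly when the last coordinate of $g$ has the form $\sum_ic_i\ell(x_i)+\eta(w)$, with $\eta>0$ on $Z\setminus\{o\}$ and $c_i+\eta>0$ on $B_i$. Indeed, this coordinate must be positive on each $\psi_0(K)\setminus\{o\}$. That is equivalent to the stated condition, because a linear form bounded below on $H$ is a multiple of $\ell$. Conversely, the condition makes $Z$ pointed. Then \eqref{E:additive} is closed by (C3) and (C6), so $\psi_0(K)$ is closed and its section at height $1$ is compact.
\end{Rem}

\begin{proof}[\textbf{Proof of Theorem \ref{T:cones}}]
The listed maps preserve intersections and closed sums. Conversely, let $\theta$ be a homomorphism. The map $K\mapsto\rec K=\cl\R_+K$ is a partial homomorphism on closed pseudo-cones, so Theorem \ref{T:partial} gives $\theta(\rec K)=\Phi_E(K)$. As $\Phi_E(\overline{\lambda x})=\Phi_E(\overline x)$ for $\lambda>0$, each $B_i$ is a cone, and therefore equals $Z$. So $\theta(C)=C^k\times Z$ whenever $C=\rec K$. This covers every nonzero pointed cone: take $K=C\cap K_u$ with $u$ positive on $C\setminus\{o\}$. Every other nonzero cone is a finite join of such cones, and $\{o\}$ is an intersection of two rays.
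\end{proof}

\subsection{Homomorphisms for $n=2$}
The lattice $\mathcal C^2$ has nonlinear automorphisms, which is why \cite{S08} requires dimension at least three. By \cite{XLL} they have no counterpart among the endomorphisms of $\PC^2$, but they reappear when the target is large enough.

\begin{Thm}
For every $m\ge4$ there is a non-constant homomorphism $\PC^2\to\PC^m$ that is not of the form $g\,\Phi_F$.
\end{Thm}
\begin{proof}
Let $h$ be a homeomorphism of the unit circle with $h(-x)=-h(x)$, which fixes an arc pointwise but is not the identity. Extend it to $\R^2$ by positive homogeneity. It permutes the cones in $\R^2$, so it induces an automorphism of $\mathcal C^2$. Put $\varphi(\emptyset)=\emptyset$, $\varphi(\R^2)=\R^m$, and otherwise
\[
\varphi(K)=K\times h(\rec K)\times\{o\}\subset\R^2\times\R^2\times\R^{m-4}.
\]
This map preserves $\land$ by (C6). For cones $C,C'$ we have
\[
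\cl[K\times C,L\times C']=\cl[K,L]\times\cl(C+C').
\]
This set contains the origin exactly when $K\lor L=\R^2$, and otherwise $\rec(K\lor L)=\cl(\rec K+\rec L)$. So $\varphi$ preserves $\lor$.

Suppose that $\varphi=g\,\Phi_F$. Since $F$ is increasing, $\lin F=\R^k\times W_0$ for a subspace $W_0$. By \eqref{E:ray},
\[
\R x\times\R h(x)\times\{o\}=g\bigl((\R x)^k\times W_0\bigr)\qquad(x\ne o).
\]
The spaces on the left have trivial intersection, so $W_0=\{o\}$. Restricting $g$ to a suitable factor and projecting to the second copy of $\R^2$, we get a nonzero linear map $\alpha$ with $\alpha(x)\in\R h(x)$ for all $x$. As $h$ fixes an arc, $\alpha$ is a nonzero multiple of the identity. Then $h(x)=\pm x$ for all $x$, and by continuity $h$ is the identity, a contradiction.
\end{proof}

\end{document}
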